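\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{conv}{Convention}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\de}{\partial}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hv}{\widehat{v}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title[Polynomials with general $\C^2$-fibers]{A short proof that polynomials with general $\C^2$-fibers are variables}
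\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a factorial affine threefold with constant units, an open part of which is fibered by affine planes over a curve. Kaliman gave criteria for $X$ to be $\C^3$ with the fibration defined by a variable. He also showed that in the remaining smooth cases with $H_3(X)=0$ the threefold is an exotic $\C^3$. We give a short proof of the whole theorem. In the main step, Stokes' formula turns the vanishing of $H_3$ into the vanishing of certain periods, and Newton's identities then show that a degenerate fiber is flat over a singular plane curve.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{variable} on $\C^n$ is a member of a polynomial coordinate system. By a theorem of Gutwirth \cite{Gu}, a polynomial on $\C^2$ with general fiber $\C$ is a variable. Abhyankar, Moh and Suzuki \cite{AbMo}, \cite{Su} showed that one reduced fiber of this kind is enough. On the other hand, a recent preprint \cite{Op} presents a polynomial on $\C^4$ that is not a variable although all its fibers are isomorphic to $\C^3$. In dimension three Kaliman \cite{Ka} deduced the analogue of Gutwirth's theorem from the result below, one step of which is joint work with Zaidenberg \cite{KaZa}. We keep his numbering of the conditions.

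\begin{main}
Let $X$ be a complex affine threefold such that $A=\C[X]$ is a UFD with $A^*=\C^*$. Assume that
\begin{itemize}
\item[$(2)$] some Zariski open subset $Z\subset X$ has a morphism $p:Z\to U$ onto a curve,\footnote{As in \cite[Lemma 4.1]{Ka}, the curve is understood to be smooth. This is achieved by replacing $U$ with the image of $Z$ in its normalization.} with all fibers isomorphic to $\C^2$.
\end{itemize}
Then $U$ can be identified with a Zariski open subset of $\C$ so that $p$ extends to a regular function on $X$. Consider the further conditions
\begin{itemize}
\item[$(1)$] the Euler characteristic $e(X)$ equals $1$;
\item[$(3)$] the irreducible components of $X\setminus Z$ are factorial;
\item[$(1')$] $X$ is smooth and $H_3(X,\Z)=0$;
\item[$(3')$] the irreducible components of $X\setminus Z$ have at most isolated singularities.
\end{itemize}

{\rm (a)} If $(1)$ and $(3)$ hold, or if $(1')$ and $(3')$ hold, then $X\simeq\C^3$ and $p$ is a variable.

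{\rm (b)} If $(1')$ holds and $(3)$ fails, then $X$ is diffeomorphic to $\R^6$ and $\ML(X)\ne\C$. In particular $X\not\simeq\C^3$.
\end{main}

Here the Makar-Limanov invariant $\ML(X)$ is the intersection of the kernels of all locally nilpotent derivations of $A$. For $\C^3$ it equals $\C$.

The proof in \cite{Ka} factors a birational morphism $X\to\C^3$ into basic affine modifications and controls their centers by means of germs of analytic surfaces. It then obtains equations for $X$ from the Lin--Zaidenberg theorem, and computes $\ML(X)$ by a case analysis of Jacobian derivations for a family of real weights. Two parts of the theorem have other proofs. The case of conditions (1) and (3) goes back to Miyanishi \cite{Miy2}, whose argument rests on Sathaye's theorem on plane fibrations over a discrete valuation ring \cite{Sa}. The step proved in \cite{KaZa} was much shortened by Kraft and Russell \cite{KrRu}. We know of no other treatment of the statements under $(1')$.

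Our proof has three steps. The first is a choice of coordinates.

\begin{lemA}
The curve $U$ embeds in $\C$ so that $p$ extends to a function $t\in A$, and every fiber $E_c=\{t=c\}$, $c\in\C$, is a reduced irreducible surface. There are $y,z\in A$ and a monic polynomial $f\in\C[t]$ such that
\begin{itemize}
\item[(i)] $A[1/f]=\C[t,1/f,y,z]$;
\item[(ii)] $\omega=f^{-1}\,dt\wedge dy\wedge dz$ has no zeros or poles on the smooth locus of $X$;
\item[(iii)] for each root $c$ of $f$, the closure of the image of $(y,z):E_c\to\C^2$ is a curve not isomorphic to $\C$.
\end{itemize}
\end{lemA}

If $f=1$, then $X=\C^3$ and $t$ is a variable. The other two steps describe what happens when $f$ has a root.

\begin{lemB}
Let $c$ be a root of $f$. Then no Zariski open subset of $E_c$ is isomorphic to $\C^2$. If $(1')$ holds, then $E_c$ is singular along a curve.
\end{lemB}

\begin{lemC}
If $(1')$ holds and $f\ne1$, then $\ML(X)=\C[t]$.
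\end{lemC}

The main new argument is the proof of Lemma B. Take $c=0$ and expand $z$ in powers of $t$ along $E_0$. The first coefficients are algebraic functions of $y$. Stokes' formula shows that certain traces built from them are polynomials in $y$. Newton's identities convert these traces into polynomials $P_i\in\C[t,y,z]$ that are monic in $z$. The $P_i$ give a basis of $\C[E_0]$ over the coordinate ring of the curve in (iii), so $E_0$ is flat over that curve. The same period computation shows that the curve is singular.

The $P_i$ also give generators of the graded algebra attached to the order in $t$, and Lemma C is reduced to counting the critical points of a polynomial in one variable. Thus we need neither the decomposition into modifications, nor the theorems of Sathaye and of Lin and Zaidenberg, nor Miyanishi's characterization of $\C^3$. No result of \cite{Ka} or \cite{KaZa} is assumed. The classical facts that we do assume are listed in Section 2.1.

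Several ideas are borrowed. The proof of Lemma A combines a variant of \cite[Lemma 4.1]{Ka}, the argument of Kraft and Russell, and Sathaye's descent on pairs of coordinates. The $P_i$ are key polynomials of the kind introduced by MacLane \cite{Mac}, and they correspond to the equations in \cite[Lemma 4.4]{Ka}. The absence of denominators in such polynomials is also a central point in proofs of the Abhyankar--Moh--Suzuki theorem (see \cite[Lemma 6]{ML2}). Recovering a polynomial from vanishing moments is a classical device in complex analysis (cf.\ \cite{HaLa}). The passage to a graded algebra is due to Makar-Limanov \cite{ML1}. For the Russell cubic our filtration is the one used by Zaidenberg \cite{Za} and Hed\'en \cite{He}, and Hed\'en's argument also ends by counting the points where an orbit meets a singular curve.

\section{The Choice of Coordinates}

\subsection{Notation and Known Results}

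Throughout, $X$, $A$ and $p:Z\to U$ are as in the Main Theorem, and $F_u=p^{-1}(u)$. Homology has integer coefficients. Besides textbook topology and algebraic geometry, we use the following facts.

\begin{itemize}
\item[(F1)] A closed curve in $\C^2$ that is isomorphic to $\C$ is the zero set of a variable \cite{AbMo}, \cite{Su}.
\item[(F2)] Let $K$ be a field of characteristic zero and $S$ a $K$-algebra. If $S\otimes_K\overline K$ is a polynomial ring in two variables over $\overline K$, then $S$ is one over $K$ \cite{Kam}.
\item[(F3)] A smooth contractible affine threefold is diffeomorphic to $\R^6$ (Dimca and Ramanujam; see \cite{ChDi}, \cite{Za}).
\item[(F4)] If $S$ is a normal affine domain over $\C$ and $L\subset\Frac S$ is a field of transcendence degree one over $\C$, then $S\cap L$ is finitely generated \cite{Zar}.
\item[(F5)] A flat morphism of varieties sends smooth points to smooth points \cite[Th.~23.7]{Mat}.
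\item[(F6)] Let $\de\ne0$ be a locally nilpotent derivation of an affine domain $S$ over $\C$. Then $\Ker\de$ has transcendence degree $\dim S-1$, is algebraically closed in $S$, and contains all divisors of its nonzero elements. There exists $s\in S$ with $0\ne\de s\in\Ker\de$, and for every such $s$ one has $S\subset\Frac(\Ker\de)[s]$ \cite[Ch.~1]{Fr}.
\end{itemize}

\subsection{The Generic Fiber}

\begin{lemma}\label{ext}
There is $t\in A$ such that $A\cap\C(U)=\C[t]$ and every $t-c$ is prime in $A$. As a function on $U$, $t$ is an open embedding into $\C$.
\end{lemma}

\begin{proof}
Put $B=A\cap\C(U)$. If $a\in A$ has zeros on only finitely many fibers $F_u\simeq\C^2$, then it is constant on each of the others, so $a\in B$. Hence $B$ contains all divisors of its nonzero elements. It also contains a prime equation $g_u$ of the closure of $F_u$, for each $u\in U$. By (F4), $\Spec B$ is therefore a factorial affine curve with constant units, which means that $B=\C[t]$.

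Each $t-c$ is irreducible in $B$, hence in $A$. Likewise $g_u$ is irreducible in $B$, so it is proportional to $t-t(u)$. Thus $t$ is injective on $U$.
\end{proof}

From now on $U\subset\C$ and $p=t|_Z$. The next statement is the result of \cite{KaZa} in our setting. The second paragraph of the proof follows \cite{KrRu}.

\begin{lemma}\label{gen}
$A\otimes_{\C[t]}\C(t)$ is a polynomial ring in two variables over $\C(t)$.
\end{lemma}

\begin{proof}
For $c\in U$ the set $F_c$ is affine and open in $E_c$, so $E_c\setminus F_c$ is empty or a curve. If it were a curve for infinitely many $c$, then $X\setminus Z$ would contain an irreducible surface on which $t$ is not constant. But an equation of this surface has no zeros on $Z$, and so lies in $B=\C[t]$. Hence $E_c\simeq\C^2$ for all but finitely many $c$.

Write $A=A_0\otimes_{k_0}\C$, where $k_0\subset\C$ is a countable field and $A_0$ is a $k_0[t]$-algebra. Choose $c$ transcendental over $k_0$ with $E_c\simeq\C^2$. Both $\C$ and $\overline{\C(t)}$ are algebraically closed fields of cardinality continuum, so there is a $k_0$-isomorphism $\C\to\overline{\C(t)}$ sending $c$ to $t$. It transforms $A/(t-c)=A_0\otimes_{k_0[t]}\C$ into $A\otimes_{\C[t]}\overline{\C(t)}$. Thus the latter is a polynomial ring in two variables, and (F2) applies.
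\end{proof}

\subsection{The Proof of Lemma A}

By Lemma \ref{gen} there are $y,z\in A$ with $A\subset\C(t)[y,z]$. For any such pair, $(t,y,z):X\to\C^3$ is an isomorphism away from finitely many fibers of $t$. These fibers are prime divisors. Hence, on the smooth locus, the divisor of $dt\wedge dy\wedge dz$ is that of a monic polynomial $f(t)$. This is (ii). We choose the pair so that $\deg f$ is as small as possible.

At a general point of $E_c$ the threefold is smooth and $dt\ne0$. So $f(c)\ne0$ if and only if $y$ and $z$ are algebraically independent on $E_c$. In that case
\[
(t-c)A\cap\C[t,y,z]=(t-c)\,\C[t,y,z],
\]
and the factor $t-c$ cancels from the denominator of any element of $A\subset\C(t)[y,z]$. This gives (i).

If $f(c)=0$, the closure of the image of $E_c$ in $\C^2$ is a point or an irreducible curve. Suppose that it is a point or is isomorphic to $\C$. By (F1), after an automorphism of $\C[y,z]$ we have $z|_{E_c}=0$. This change does not affect $f$. The pair $y,\ z/(t-c)$ then replaces $f$ by $f/(t-c)$, contrary to minimality. This proves (iii). \qed

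\medskip

We fix $y,z,f$ and put $X^*=\{f\ne0\}\simeq(\C\setminus f^{-1}(0))\times\C^2$. For $a\in A\subset\C(t)[y,z]$ we have
\begin{equation}\label{lnd}
f\,\frac{\de a}{\de z}=\frac{dt\wedge dy\wedge da}{\omega}\in A,
\end{equation}
by (ii) and normality. So $f\,\de/\de z$, and likewise $f\,\de/\de y$, is a locally nilpotent derivation of $A$.

\section{The Geometry of a Degenerate Fiber}

\begin{conv}\label{conv}
In this section $0$ is a root of $f$ of multiplicity $m\ge1$. We write $E=E_0$, and $C\subset\C^2$ is the curve of Lemma A(iii). We assume that there is a smooth Zariski open subset $Y\subset X$ that contains $X^*$, meets $E$, and has $H_3(Y)=0$.
\end{conv}

\subsection{Periods}

Since $C$ is not a line, $y$ is not constant on $E$. Put $k=\C(y)\subset\C(E)$. Choose $w\in A$ such that $y$ and $w$ are algebraically independent on $E$. Let $E'$ be the dense open set of points of $E\cap Y$ at which $t,y,w$ are local coordinates on $Y$.

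Expansion in powers of $t$ in these coordinates is an embedding $A[1/t]\to\C(E)((t))$ that fixes $t$ and $y$. We call it the \emph{expansion along $E$}. Its coefficients are regular on $E'$. Write
\[
z=z_0+z_1t+z_2t^2+\cdots .
\]
By Lemma A(ii), $\de z/\de w$ vanishes along $E$ to order exactly $m$. Therefore
\begin{equation}\label{alg}
z_0,\dots,z_{m-1}\ \text{ are algebraic over $k$, and $z_m$ is transcendental over $k$.}
\end{equation}

\begin{lemma}\label{per}
Let $G\in\C[t^{\pm1},y,z]$ satisfy $\de G/\de z\in A$, and let $\sum g_jt^j$ be its expansion along $E$. Suppose that $j<m$ and that $g_j$ lies in a finite extension $L\subset\C(E)$ of $k$. Then all periods of $g_j\,dy$ on the curve with function field $L$ vanish, including its residues, and
\[
\Tr_{L/k}\,g_j\in\C[y].
\]
\end{lemma}

\begin{proof}
As $j+1\le m$, the $3$-form
\[
\eta=t^{-j-1}\,\frac{\de G}{\de z}\,dt\wedge dy\wedge dz
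\]
is holomorphic on $Y$, hence closed. On $X^*$ it equals $d(t^{-j-1}G\,dt\wedge dy)$.

Let $\gamma$ be a smooth loop in $E'$. Through each point of $\gamma$ take the small disc $|t|\le\varepsilon$ on which $y$ and $w$ are constant. These discs sweep out a parametrized solid torus $V$ in $Y$. On $V$ we have $dy\wedge dw=0$, and so $\eta=0$. The boundary $\de V$ lies in $\{|t|=\varepsilon\}\simeq S^1\times\C^2$, where it bounds a smooth $3$-chain $V'$. The cycle $V'-V$ is a boundary because $H_3(Y)=0$. The formulas of Stokes and Cauchy now give
\[
0=\int_{V'}\eta=\int_{\de V}t^{-j-1}G\,dt\wedge dy=\pm2\pi i\int_\gamma g_j\,dy .
\]

Let $\Gamma$ be a smooth curve with function field $L$. The rational map from $E'$ to $\Gamma$ is dominant. After shrinking $\Gamma$, some locally closed curve in $E'$ is a finite unramified covering of $\Gamma$. So a multiple of each loop in $\Gamma$ lifts to $E'$, and $g_j\,dy$ has no periods on $\Gamma$.

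Apply this to $bG$ for an arbitrary $b\in\C[y]$. A residue of $b\,\Tr_{L/k}(g_j)\,dy$ is a sum of residues of $b\,g_j\,dy$, so it vanishes. Hence $\Tr_{L/k}\,g_j$ has no poles in $\C$.
\end{proof}

\begin{cor}\label{sing}
The curve $C$ is singular.
\end{cor}

\begin{proof}
Suppose that $C$ is smooth. Every class in $H^1(C,\C)$ is then represented by a polynomial $1$-form. Modulo exact forms this is $G\,dy$ with $G\in\C[y,z]$. Lemma \ref{per} with $j=0$ and $L=\C(C)$ gives $H^1(C,\C)=0$. So $C\simeq\C$, contrary to Lemma A(iii).
\end{proof}

\subsection{Monic Polynomials}

For $0\le i\le m$ put
\[
L_i=k(z_0,\dots,z_{i-1}),\qquad N_i=[L_i:k],\qquad \zeta_i=z_0+z_1t+\dots+z_{i-1}t^{i-1},
\]
so that $L_0=k$ and $\zeta_0=0$. For $G\in\C[t^{\pm1},y,z]$ we write $G(\rho)$ for the result of substituting $\rho$ for $z$. A bar denotes restriction to $E$, and $W$ is an indeterminate.

\begin{prop}\label{key}
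For $0\le i\le m$ there are a polynomial $P_i\in\C[t,y,z]$, monic of degree $N_i$ in $z$, and an integer $n_i\ge0$, such that $v_i=P_i/t^{n_i}$ satisfies
\begin{equation}\label{lin}
v_i(\zeta_i+t^iW)\in\alpha_iW+\beta_i+tL_i[t,W]\quad\text{for some }\alpha_i\in L_i^*,\ \beta_i\in L_i .
\end{equation}
Here $v_0=z$. For $i\ge1$ we have $P_i|_{t=0}=q^{d_i}$, where $q\in\C[y,z]$ is an irreducible equation of $C$ and $d_i=N_i/N_1$. Moreover $n_1=1$, and $n_i>d_i$ for $i\ge2$.
\end{prop}

We first record what \eqref{lin} implies, since this is used in the inductive proof. Substituting $W=z_i+z_{i+1}t+\cdots$ shows that $v_i$ has no pole along $E$. Hence $v_i\in A$ and $\bar v_i=\alpha_iz_i+\beta_i$. So $L_{i+1}=L_i(\bar v_i)$ for $i<m$, and $\bar v_m$ is transcendental over $L_m$ by \eqref{alg}.

Every integer $l\ge0$ is uniquely a sum $\sum_{j=0}^m e_jN_j$ with integers $e_j\ge0$ such that $e_j<N_{j+1}/N_j$ for $j<m$. Put
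\[
M_l=v_0^{e_0}v_1^{e_1}\cdots v_m^{e_m}\in A .
\]
This polynomial has degree $l$ in $z$, and its leading coefficient is a power of $t$. The $M_l$ with $l<N_i$ involve only $v_0,\dots,v_{i-1}$, and their restrictions $\bar M_l$ form a basis of $L_i$ over $k$. The whole family $(\bar M_l)_{l\ge0}$ is linearly independent over $k$.

\begin{proof}[Proof of Proposition \ref{key}]
Take $P_0=z$ and $n_0=0$. Let $1\le i\le m$, and suppose that $v_0,\dots,v_{i-1}$ have been found. Write $N=N_i$ and $\Tr=\Tr_{L_i/k}$. Traces and field embeddings act on series coefficientwise. We shall obtain $P_i$ as the characteristic polynomial of a suitable series $\rho\equiv\zeta_i \pmod{t^i}$.

For $l<N$ put $G_l=\int_0^zM_l\,dz\in\C[t^{\pm1},y,z]$. By \eqref{lin} for the indices less than $i$, we have $M_l(\zeta_i+t^iW)\in\bar M_l+tL_i[t,W]$. Integration in $W$ gives
\begin{equation}\label{int}
G_l(\zeta_i+t^iW)=G_l(\zeta_i)+t^i\bar M_lW+t^{i+1}Q_l(t,W),\qquad Q_l\in L_i[t,W].
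\end{equation}
Consider a series $\rho=\zeta_i+t^i(W_0+W_1t+\cdots)$ with all $W_r\in L_i$. By \eqref{int}, for $j<i$ the coefficient of $t^j$ in $G_l(\rho)$ is the same as in the expansion of $G_l$ along $E$. Its trace lies in $\C[y]$ by Lemma \ref{per}. For $r\ge0$ the coefficient of $t^{i+r}$ in $\Tr G_l(\rho)$ is
\[
\Tr(\bar M_lW_r)+(\text{an element of $k$ determined by }W_0,\dots,W_{r-1}).
\]
The trace form is nondegenerate and the $\bar M_l$, $l<N$, are a basis of $L_i$. So we can choose $W_0,W_1,\dots$ in turn to make these coefficients vanish for all $l<N$. Then
\[
\Tr G_l(\rho)\in\C[t^{\pm1},y]\qquad(0\le l<N).
\]
The powers $z,z^2,\dots,z^N$ are linear combinations of the $G_l$ over $\C[t^{\pm1},y]$. Hence $\Tr\rho,\dots,\Tr\rho^N$ lie in $\C[t^{\pm1},y]\cap k[[t]]=\C[t,y]$. Let $\sigma$ run over the $N$ embeddings of $L_i$ into its algebraic closure over $k$. By Newton's identities the polynomial
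\[
P_i(T)=\prod_\sigma\,(T-\rho^\sigma)
\]
has its coefficients in $\C[t,y]$.

Substitute $T=\zeta_i+t^iW$. The factor with $\sigma=\mathrm{id}$ has lowest term $t^i(W-W_0)$. Any other $\sigma$ moves one of $z_0,\dots,z_{i-1}$, so its factor has order less than $i$ in $t$, and its lowest term does not involve $W$. The product lies in $L_i[t,W]$. This proves \eqref{lin}, with $n_i$ the sum of the orders of the factors.

The factors of positive order are the $d_i$ factors with $\sigma(z_0)=z_0$, and one of them has order $i$. Hence $n_1=1$ and $n_i\ge d_i+i-1$. Finally $P_i|_{t=0}=q^{d_i}$, where $q$ is the minimal polynomial of $z_0$ over $k$. Since $q=P_1|_{t=0}$ lies in $\C[y,z]$ and is monic in $z$, it is an irreducible equation of $C$.
\end{proof}

\begin{ex}
For the Russell cubic $t^2v=z^2-y^3+t$ we have $f=t^2$ and $q=z^2-y^3$. With $y=s^2$ the expansion along $E$ is $z=s^3-t/(2s^3)+\cdots$. The construction gives $P_1=q$ and $P_2=q+t$, so that $v_2=v$.
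\end{ex}

\subsection{Flatness and the Proof of Lemma B}

Let $R$ be the local ring $\C[t]_{(t)}$.

\begin{thm}\label{flat}
Under Convention \ref{conv} the following hold.
\begin{itemize}
\item[(i)] Every $a\in A$ is a finite sum $\sum b_lM_l$ with $b_l\in R[y]$.
\item[(ii)] The fiber of $E\to C$ over a singular point of $C$ is a nonempty curve, and $E$ is singular at each of its points.
\item[(iii)] If $X$ is smooth, then $m\ge2$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The $M_l$ are a basis of $\C(t)[y,z]$ over $\C(t)[y]$, so $a=\sum b_lM_l$ with $b_l\in\C(t)[y]$. Suppose that some $b_l$ has a pole at $t=0$. Multiply by the least power of $t$ that removes all these poles, and restrict to $E$. This gives a nontrivial linear relation among the $\bar M_l$ over $\C[y]$, which is impossible.

(ii) By (i) the $\bar M_l$ are a basis of $\C[E]$ over $\C[y]$. As $q$ is monic in $z$, the powers $\bar v_0^{\,e}$ with $e<N_1$ are a basis of $\C[C]$ over $\C[y]$. So $\C[E]$ is a free $\C[C]$-module, with basis the $\bar M_l$ for which $e_0=0$. Thus $E\to C$ is flat and surjective, and (F5) applies.

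(iii) Let $m=1$. Since $v_1\in q/t+\C[t,y,z]$, part (i) gives
\[
A\otimes_{\C[t]}R=R[y,z,q/t]\simeq R[y,z,v]/(tv-q).
\]
By Corollary \ref{sing}, $C$ has a singular point. The hypersurface $tv=q$ is singular at the point over it with $t=v=0$.
\end{proof}

\begin{proof}[Proof of Lemma B]
We may take $c=0$. Under $(1')$, Convention \ref{conv} holds with $Y=X$. Then $E$ is singular along a curve by Corollary \ref{sing} and Theorem \ref{flat}(ii).

Now, without assuming $(1')$, let $F\simeq\C^2$ be Zariski open in $E$, and put $Y=X^*\cup F$. This set is open in $X$. It is smooth, because $X^*$ is smooth and $F$ is a smooth Cartier divisor in $Y$. We have $H_3(X^*)=0$, and $H_3(Y,X^*)\simeq H_1(F)=0$ by the Thom isomorphism. Hence $H_3(Y)=0$ and Convention \ref{conv} holds. So $C$ has a singular point, and by Theorem \ref{flat}(ii) the dominant morphism $F\to C$ misses it. But this morphism is not constant on some line in $F$, and a nonconstant morphism $\C\to C$ is finite, hence surjective. This is a contradiction.
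\end{proof}

\section{Applications}

\subsection{The Two Characterizations of $\C^3$}

The following fact is well known (cf.\ \cite{Miy1}).

\begin{lemma}\label{surf}
Let $S$ be a two-dimensional factorial affine domain over $\C$ with a locally nilpotent derivation $\de\ne0$. Then $\Spec S\simeq\Gamma\times\C$ for a smooth affine curve $\Gamma$.
\end{lemma}

\begin{proof}
By (F4) and (F6), $S_0=\Ker\de$ is the ring of a factorial affine curve $\Gamma$, and its prime elements are prime in $S$. Choose $s$ with $0\ne\de s\in S_0$ such that $\de s$ has as few prime factors as possible. Suppose that $S\ne S_0[s]$. By (F6), some prime $\pi\in S_0$ then divides an element of $S_0[s]$ in $S$ but not in $S_0[s]$. So the image of $s$ in the domain $S/\pi S$ is algebraic over $S_0/\pi S_0=\C$, and equals a constant $\lambda$. The element $(s-\lambda)/\pi$ contradicts the choice of $s$.
\end{proof}

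\begin{proof}[Proof of part {\rm(a)} of the Main Theorem]
By Lemma A it suffices to show that $f$ has no roots. By Lemma B no root $c$ lies in $U$. So for every root $c$ the surface $E_c$ is an irreducible component of $X\setminus Z$. Under $(1')$ it is singular along a curve, which $(3')$ forbids.

Now assume (1) and (3). For a root $c$, the derivation $f\,\de/\de z$ induces a locally nilpotent derivation of the UFD $\C[E_c]$. It is nonzero: in \eqref{lnd}, take $a$ algebraically independent of $y$ on $E_c$. Hence $E_c\simeq\Gamma_c\times\C$ by Lemma \ref{surf}. As in \cite[Lemma 4.3]{Ka}, additivity of the Euler characteristic gives
\[
1=e(X)=1+\sum_{f(c)=0}\bigl(e(\Gamma_c)-1\bigr).
\]
A smooth irreducible affine curve has $e\le1$, with equality only for $\C$. So $E_c\simeq\C^2$ for every root $c$, and by Lemma B there are no roots.
\end{proof}

\subsection{The Topology of $X$}

\begin{prop}\label{top}
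If $(1')$ holds, then $X$ is diffeomorphic to $\R^6$.
\end{prop}

\begin{proof}
For each root $c$ of $f$ take a small disc transversal to $E_c$ at a general point. The $E_c$ are irreducible, so these discs form a basis of $H_2(X,X^*)\simeq H^4_c(X\setminus X^*)$. The $E_c$ are reduced, so $t$ maps the boundaries of the discs to simple loops around the roots. These boundaries therefore form a basis of $H_1(X^*)$ and normally generate $\pi_1(X^*)$.

Since $\pi_1(X^*)\to\pi_1(X)$ is onto, $X$ is simply connected. The exact sequence
\[
0=H_2(X^*)\to H_2(X)\to H_2(X,X^*)\xrightarrow{\ \sim\ }H_1(X^*)
\]
gives $H_2(X)=0$. We have $H_3(X)=0$ by assumption, and $H_i(X)=0$ for $i>3$ because $X$ is a smooth affine threefold \cite[Th.~7.1]{Mil}. So $X$ is contractible, and (F3) applies.
\end{proof}

\section{The Makar-Limanov Invariant}

Until the end of the proof of Lemma C we assume $(1')$ and $f(0)=0$. Thus Section 3 applies with $Y=X$, and $m\ge2$.

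\subsection{The Associated Graded Algebra}

A nonzero $a\in\C(t)[y,z]$ has a Laurent expansion at $t=0$ with coefficients in the polynomial ring $\C[y,z]$. (This is not the expansion along $E$.) Denote its lowest term by $\widehat a=t^{-n}h(y,z)$, and put $\deg a=n$. The elements $\widehat a$ with $a\in A$ span a graded subalgebra $\hA\subset\C[t^{\pm1},y,z]$, which is the associated graded algebra of $A$. By Proposition \ref{key},
\[
\hv_1=q/t,\qquad \hv_i=q^{d_i}/t^{n_i}\quad\text{with } n_i>d_i\quad(2\le i\le m).
\]

\begin{lemma}\label{gr}
We have $\hA=\C[t,y,z,\hv_1,\dots,\hv_m]$. Every homogeneous element of $\hA$ is the product of an element of $\C[y,z]$ and a monomial in $t,\hv_1,\dots,\hv_m$.
\end{lemma}

\begin{proof}
Write $a=\sum b_lM_l$ as in Theorem \ref{flat}(i), omitting zero terms. Then $\widehat b_l\in\C[t,y]$, and $\widehat M_l$ has degree $l$ in $z$. So the terms $\widehat b_l\widehat M_l$ cannot cancel, and $\widehat a$ is a sum of some of them. This proves the first claim. The monomials of degree $n$ in $t,\hv_1,\dots,\hv_m$ have the form $q^j/t^n$. All of them are multiples, over $\C[y,z]$, of the one with the least $j$. This proves the second.
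\end{proof}

\begin{prop}\label{hom}
Let $D\ne0$ be a homogeneous locally nilpotent derivation of $\hA$. Then
\begin{itemize}
\item[(i)] $\C[y,z]\cap\Ker D$ has transcendence degree at most one;
\item[(ii)] $\Ker D$ has no nonzero homogeneous element of positive degree.
\end{itemize}
\end{prop}

\begin{proof}
We use (F6) throughout. If (i) fails, then $\Ker D$ contains $y$ and $z$, hence $q=t\hv_1$, hence $t$. This forces $D=0$.

Suppose that (ii) fails. By Lemma \ref{gr} some $\hv_i$ with $i\ge1$ lies in $\Ker D$. We may take $i\ge2$, because $\hv_2$ divides $\hv_1^{\,d_2}=t^{n_2-d_2}\hv_2$. The kernel also contains a nonconstant $h\in\C[y,z]$. Indeed, it is a graded subalgebra, so otherwise Lemma \ref{gr} would place it in $\C(q,t)$. It has transcendence degree two, so $q$ would be algebraic over it and would belong to it, a contradiction.

Let $O\simeq\C$ be the orbit of a general point of $\Spec\hA$ under the $\C_+$-action generated by $D$. By (i) the morphism $\varphi=(y,z):O\to\C^2$ is not constant. Its image $\Lambda$ is a component of a general level curve of $h$. So $\Lambda$ is smooth, and being an image of $\C$ it is isomorphic to $\C$. A general level curve of $h$ meets $C$ only at smooth points and transversally, if at all. Hence $q|_\Lambda$ has only simple zeros.

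On $O$ the function $\hv_i$ is a nonzero constant $\lambda$, that is, $q^{d_i}=\lambda t^{n_i}$. As $n_i>d_i$, every zero of $q$ on $O$ is multiple. So $\varphi:O\to\Lambda$ is ramified at every point over $\Lambda\cap C$. View $\varphi$ as a polynomial in one variable, of degree $\ell$. A fiber consisting of ramification points has at most $\ell/2$ elements, so it accounts for at least $\ell/2$ of the $\ell-1$ zeros of $\varphi'$. There is thus at most one such fiber. Therefore $q|_\Lambda$ is a polynomial of degree at most one on $\Lambda\simeq\C$.

By (F1) there are coordinates $\xi_1,\xi_2$ on $\C^2$ in which one of the curves $\Lambda$ is $\{\xi_1=0\}$. On the curves $\Lambda$ in other level sets of $h$ the function $\xi_1$ has no zeros, so these curves are lines $\xi_1=\mathrm{const}$. There are infinitely many of them, whence $q=\alpha(\xi_1)\xi_2+\beta(\xi_1)$. An irreducible polynomial of this form defines a smooth curve. This contradicts Corollary \ref{sing}.
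\end{proof}

\subsection{The Computation of $\ML(X)$}

\begin{proof}[Proof of Lemma C]
Let $\de\ne0$ be a locally nilpotent derivation of $A$. It is a combination of the three partial derivatives of $\C(t)[y,z]$, with coefficients $\de t,\de y,\de z$. So $\deg\de a-\deg a$ is bounded above on $A\setminus\{0\}$. Let $\nu$ be its maximum. Then $\de$ induces a nonzero homogeneous locally nilpotent derivation $D$ of $\hA$ of degree $\nu$: it sends $\widehat a$ to $\widehat{\de a}$ if $\deg\de a=\deg a+\nu$, and to $0$ otherwise. In particular $\widehat a\in\Ker D$ for every nonzero $a\in\Ker\de$.

By Proposition \ref{hom}(ii), $\Ker\de\subset R[y,z]$. Setting $t=0$ therefore defines a homomorphism $\Ker\de\to\C[y,z]\cap\Ker D$. Its source has transcendence degree two, so by Proposition \ref{hom}(i) it is not injective. Thus some nonzero $a\in\Ker\de$ lies in $tR[y,z]$. This function vanishes on $E$, so $t$ divides it in $A$, and $\de t=0$ by (F6). Hence $\C[t]\subset\ML(X)$.

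Conversely, the common kernel of $f\,\de/\de y$ and $f\,\de/\de z$ is $A\cap\C(t)=\C[t]$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)} of the Main Theorem]
Suppose that $f=1$. Then every $E_c$ is a plane. For $c\in U$ we have $F_c=E_c$, since the equation of a curve in $E_c\setminus F_c$ would be a nonconstant unit on $F_c$. So $X\setminus Z$ is a union of planes, and (3) holds. Thus $f\ne1$ when (3) fails. Lemma C and Proposition \ref{top} finish the proof.
\end{proof}

\begin{cor}
A polynomial $p$ on $\C^3$ with general fibers isomorphic to $\C^2$ is a variable.
\end{cor}

\begin{proof}
Conditions $(1')$ and (2) hold for $X=\C^3$, and $\ML(X)=\C$. By Lemma C, $f=1$, so $t$ is a variable. By Lemma \ref{ext}, $p$ is a polynomial in $t$. It has degree one because its general fibers are irreducible.
\end{proof}

\end{document}
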